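\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ent}{h}
\DeclareMathOperator{\Kt}{K}
\DeclareMathOperator{\KKt}{KK}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal summability of Fredholm modules]{Optimal summability of Fredholm modules over Ruelle algebras and other simple $C^*$-algebras}
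\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ruelle algebras of every irreducible Smale space have a holomorphically stable dense $*$-subalgebra on which all $\Kt$-homology classes are represented by Fredholm modules that are $p$-summable for every $p>0$. On a smaller dense $*$-subalgebra the commutators have finite rank. The same holds for every separable, simple, non-elementary $C^*$-algebra that satisfies the UCT or has countable $\Kt$-homology, and an example built from property (T) shows that simplicity alone is not enough. On the Lipschitz subalgebra of a Ruelle algebra we obtain weak summability at half the Hausdorff dimension of a self-similar metric, and we show that this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how summable the $\Kt$-homology of Ruelle algebras can be made. We show that the degree of summability is zero for every irreducible Smale space, and that the dimension of the space becomes an obstruction only when the smooth subalgebra is required to respect the underlying groupoid.

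Ruelle algebras are simple, purely infinite $C^*$-algebras attached to the stable and unstable equivalence relations of a Smale space $(X,d,\varphi)$, see \cite{Put,PS}. A Fredholm module is $p$-summable on a dense $*$-subalgebra if its defining relations hold there modulo the Schatten ideal $\mathcal L^p$. Its index pairings are then given by Connes' trace formulas \cite{Con}. Following Emerson-Nica \cite{EN}, the $\Kt$-homology of a $C^*$-algebra is called \emph{uniformly $\mathcal L^p$-summable} if one subalgebra serves for all classes.

Gerontogiannis \cite[Theorem 7.14]{Ger} proved that Ruelle algebras have this property for
\begin{equation}\label{eq:old}
p>\frac{2\ent(\varphi)\lceil\log_\lambda 3\rceil}{\log 2},
\end{equation}
where $\ent(\varphi)$ is the topological entropy and $\lambda>1$ is the contraction constant of any self-similar metric. Optimising over the metric gives the positive threshold $\delta$ of his main theorem. For zero-dimensional $X$ he reached each $p>0$, on a subalgebra depending on $p$. He also observed that other subalgebras can beat $\delta$, as they do for the dyadic solenoid \cite[Remark 1.1]{Ger}.

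Our main Theorems \ref{thm:zero}, \ref{thm:lip} and \ref{thm:sharp} can be combined as follows. Here $\mathcal R$ is either Ruelle algebra of an irreducible Smale space, and $\mathcal L^{q,\infty}$ is the weak Schatten ideal.

\begin{mainthm}
\begin{enumerate}[(1)]
\item There are dense $*$-subalgebras $\mathscr R_0\subset\mathscr R\subset\mathcal R$, with $\mathscr R$ holomorphically stable, such that every class in $\Kt^*(\mathcal R)$ has a representative whose commutators with $\mathscr R_0$ have finite rank and which is $p$-summable on $\mathscr R$ for all $p>0$.
\item Let $\lambda$ be the contraction constant of $d$ and let $q=\ent(\varphi)/\log\lambda$. The $\Kt$-homology of $\mathcal R$ is uniformly $\mathcal L^{q,\infty}$-summable on a holomorphically stable $*$-subalgebra containing the Lipschitz algebra of $d$.
\item For every integer $m\geq2$ there is a toral automorphism with $q=m$ whose stable Ruelle algebra has a class that is not $q$-summable on any $*$-subalgebra meeting the diagonal densely, and in particular not on the Lipschitz algebra.
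\end{enumerate}
\end{mainthm}

Part (1) replaces $\delta$ by $0$ for all Smale spaces, with a subalgebra that does not depend on $p$. Its modules and subalgebras are not explicit. Part (2) concerns the explicit modules of \cite{Ger}, on a Lipschitz algebra defined directly from $d$ in place of the groupoid metric used there. For self-similar $d$ the number $q$ is half the Hausdorff dimension of $X$ \cite[Theorem 7.6]{GerA}, and the right-hand side of \eqref{eq:old} exceeds $3q$. For topological Markov chains, the range $p>q$ is already in \cite[Theorem 7.16]{Ger}. Part (3) shows that (2) cannot be improved in general, even at the endpoint, and that the subalgebras in (1) cannot in general be chosen to meet the diagonal densely.

Part (1) is a case of a general result, Theorem \ref{thm:simple}. \emph{Over a separable, simple, non-elementary $C^*$-algebra, any countably many $\Kt$-homology classes have representatives with finite rank commutators on a common dense $*$-subalgebra. Under the UCT, one subalgebra serves for all classes.} Simplicity cannot be omitted, since Goffeng-Mesland \cite{GM} found a class over a commutative algebra that is not finitely summable. In Theorem \ref{thm:counter} we show that the UCT cannot be omitted from the second assertion either.

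Uniform summability was previously established for particular families, such as AF-algebras \cite{Rave}, boundary crossed products of hyperbolic groups \cite{EN}, Cuntz-Krieger algebras in odd degree \cite{GM} and odometers \cite{Lor}. Deeley-Goffeng-Lorenzo \cite{DGL} treat unbounded cycles for crossed products by nilpotent groups and survey the problem. Theorem \ref{thm:simple} gives uniform summability for all $p>0$ for every UCT Kirchberg algebra and for the crossed product of every Cantor minimal system. Its first assertion also applies to $C^*_r(\mathrm{PSL}_n(\mathbb Z))$, which is simple \cite{BCH}. So Puschnigg's obstruction \cite{Pus} for higher rank lattices, which concerns the group ring, does not survive when the subalgebra is allowed to vary.

\subsection{Outline of proof}
Suppose that $(H,\rho,F)$ is an odd Fredholm module with $\rho$ irreducible and $F=F^*=F^{-1}$. Kaplansky's Density Theorem and a convexity argument show that $a\mapsto[F,\rho(a)]$ maps the $C^*$-algebra \emph{onto} the space of compact operators anticommuting with $F$. The map is therefore open, and the preimage of the finite rank operators is dense. Over a simple algebra, Voiculescu's Theorem \cite{Voi} lets us move every class onto irreducible representations, and inequivalent representations can be treated independently. The convexity argument is the one Arveson \cite{Arv} used for quasicentral approximate units. A similar passage to inequivalent irreducible representations appears in the work of Moradi-Amini \cite{MA} on traces.

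For part (2) we follow the scheme of \cite{Ger}, with sharper estimates for the norms and ranks of the commutators. Part (3) compares the index of a rapidly oscillating Bott element with the Schatten norm of its commutator. Dimension obstructions of this kind go back to Douglas-Voiculescu \cite{DV} and Gong \cite{Gong}.

\subsection{Organisation}
Sections \ref{sec:K} and \ref{sec:Smale} collect what we need on summability and on Smale spaces. Section \ref{sec:simple} deals with general simple $C^*$-algebras. In Section \ref{sec:Ruelle} we return to Ruelle algebras and prove the Main Theorem.

\section{$\Kt$-theoretic preliminaries}\label{sec:K}

\subsection{K-homological summability}
We refer to \cite{Bla,HR} for $\Kt$-homology and $\KKt$-theory. For a compact operator $T$ and $n\geq0$, the singular value $s_n(T)$ is the distance from $T$ to the operators of rank at most $n$. Besides $\mathcal L^p$ we use the ideal $\mathcal F$ of finite rank operators and the ideals
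\[
\mathcal L^{q,\infty}=\{T:s_n(T)=O(n^{-1/q})\},\qquad
\mathcal E=\{T:s_n(T)=O(e^{-n^\gamma})\text{ for some }\gamma>0\}.
\]
Note that $\mathcal F\subset\mathcal E\subset\mathcal L^p$ for all $p>0$, and $\mathcal L^{q,\infty}\subset\mathcal L^p$ for $p>q$.

\begin{definition}
Let $\mathcal I$ be an ideal of compact operators and $\mathscr A$ a $*$-subalgebra of $A$. A Fredholm module $(H,\rho,F)$ over $A$ is \emph{$\mathcal I$-summable on} $\mathscr A$ if
\[
[F,\rho(a)],\quad\rho(a)(F-F^*),\quad\rho(a)(F^2-1)
\]
lie in $\mathcal I$ for all $a\in\mathscr A$. We say \emph{$p$-summable} if $\mathcal I=\mathcal L^p$. The module is \emph{involutive} if $F=F^*=F^{-1}$. The $\Kt$-homology of $A$ is \emph{uniformly $\mathcal I$-summable on} $\mathscr A$ if $\mathscr A$ is dense and every class has a representative that is $\mathcal I$-summable on $\mathscr A$.
\end{definition}

In \cite{Ger} the last two operators are required to lie in a smaller ideal. By the following standard lemma, this makes no difference for classes.

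\begin{lemma}\label{lem:normal}
A class with a representative that is $\mathcal I$-summable on $\mathscr A$ has an involutive representative with the same property.
\end{lemma}

\begin{proof}
Let $G=(F+F^*)/2$. For $a\in\mathscr A$, the operators $\rho(a)(G-F)$, $[G,\rho(a)]$ and $\rho(a)(G^2-1)$ lie in $\mathcal I$. On $H\oplus H$, where the second copy has the opposite grading in the even case, take the representation $\rho\oplus0$ and
\[
F'=\begin{pmatrix}\sin(\pi G/2)&\cos(\pi G/2)\\ \cos(\pi G/2)&-\sin(\pi G/2)\end{pmatrix}.
\]
This is a self-adjoint unitary. The functions $\sin(\pi t/2)-t$ and $\cos(\pi t/2)$ are continuous multiples of $t^2-1$. Hence $(\rho(a)\oplus0)(F'-(G\oplus-G))$ lies in $\mathcal I$ for $a\in\mathscr A$ and is compact for $a\in A$. So the new module is $\mathcal I$-summable on $\mathscr A$ and has the same class.
\end{proof}

The same construction makes any Kasparov module involutive. We write $\widetilde A$ for $A$ with a unit adjoined, and extend representations unitally to $\widetilde A$ and to matrices over it.

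\begin{lemma}\label{lem:index}
Let $(H,\rho,F)$ be involutive with class $x$. Let $y\in M_l(\widetilde A)$ be a projection if $x$ is even, and a unitary if $x$ is odd. Then $[F,\rho(y)]$ has at least $|\langle[y],x\rangle|$ singular values that are at least $1$.
\end{lemma}

\begin{proof}
We omit $\rho$. In the even case the pairing is the index of $yFy$ between the two graded parts of the range of $y$. On its kernel and cokernel we have $[F,y]\xi=F\xi$. In the odd case the pairing is, up to sign, the index of $\Pi y\Pi$ on the range of $\Pi=(1+F)/2$. On its kernel $[F,y]\xi=-2y\xi$, and on its cokernel $[F,y]^*\xi=2y^*\xi$.
\end{proof}

\subsection{Holomorphic functional calculus}
A subalgebra $\mathscr A\subset A$ is \emph{holomorphically stable} if each $M_l(\widetilde{\mathscr A})$ is closed under holomorphic functional calculus in $M_l(\widetilde A)$. The next lemma adapts the power series argument of \cite[Proposition 4.11]{Ger} to our ideals.

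\begin{lemma}\label{lem:hol}
Let $\mathcal I$ be $\mathcal E$ or $\mathcal L^{q,\infty}$, where $q>0$. If $S,T$ are bounded operators with $[T,S]\in\mathcal I$ and $f$ is holomorphic near the spectrum of $S$, then $[T,f(S)]\in\mathcal I$. Consequently, for any family of representations $\rho_j$ of $A$ and self-adjoint operators $T_j$, the set
\[
\{a\in A:[T_j,\rho_j(a)]\in\mathcal I\text{ for all }j\}
\]
is a holomorphically stable $*$-subalgebra.
\end{lemma}

\begin{proof}
Put $K=[T,S]$ and $R(z)=(z-S)^{-1}$. Then $[T,f(S)]$ is the integral of $(2\pi i)^{-1}f(z)R(z)KR(z)$ over a contour. Let $M$ bound $\|R\|$ on the contour, and cut the contour into finitely many arcs of diameter at most $1/(2M)$. On an arc through $w$, expand the right-hand resolvent as $R(z)=\sum_{k\geq0}(w-z)^kR(w)^{k+1}$. This writes $[T,f(S)]$ as a finite sum of operators
\[
K'=\sum_{k\geq0}X_kKY_k,\qquad\|X_k\|\|Y_k\|\leq C2^{-k}.
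\]
The integers $n_k=\lfloor n/(2(k+1)^2)\rfloor$ have sum at most $n$, so
\[
s_n(K')\leq C\sum_{k\geq0}2^{-k}s_{n_k}(K).
\]
If $K\in\mathcal L^{q,\infty}$, the right-hand side is $O(n^{-1/q}\sum_k2^{-k}(k+1)^{2/q})$. If $K\in\mathcal E$, splitting the sum at $k+1=n^{1/4}$ gives the bound $O(e^{-(\sqrt n/2)^\gamma}+2^{-n^{1/4}})$ for some $\gamma>0$. In both cases $K'\in\mathcal I$. For the last assertion, use the Leibniz rule and apply the first assertion to the amplifications of $T_j$ and $\rho_j$.
\end{proof}

\section{Preliminaries on Smale spaces}\label{sec:Smale}

\subsection{Smale spaces and their groupoids}
We use the conventions of \cite[Section 3]{Ger}, see also \cite{PutB}. Throughout, $(X,d,\varphi)$ is an infinite irreducible Smale space with contraction constant $\lambda>1$. Its local stable and unstable sets satisfy
\begin{equation}\label{eq:contract}
\varphi(X^s(x,r))\subset X^s(\varphi(x),r/\lambda),\qquad
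\varphi^{-1}(X^u(x,r))\subset X^u(\varphi^{-1}(x),r/\lambda)
\end{equation}
for small $r$. The metric is \emph{self-similar} if $\varphi^{\pm1}$ are $\lambda$-Lipschitz, but we do not assume this. Since $\varphi$ is expansive, we can fix a small $\ep>0$ such that two orbits that stay within $4\ep$ of each other at all times coincide.

By Bowen's Theorem \cite{Bow,PutB}, $(X,\varphi)$ is a finite-to-one factor of an irreducible subshift of finite type, which has the same entropy $\ent(\varphi)>0$. By Perron-Frobenius theory this subshift has $O(e^{\ent(\varphi)n})$ words of length $n$. Since the factor map is uniformly continuous, we obtain
\begin{equation}\label{eq:sep}
\#Z\leq Ce^{\ent(\varphi)n}\quad\text{for every $(n,\ep)$-separated set }Z\subset X.
\end{equation}

Fix disjoint periodic orbits $P$ and $Q$, and give the global sets $X^s(P)$ and $X^u(Q)$ their leaf topologies. The stable groupoid $G^s(Q)$ is stable equivalence restricted to $X^u(Q)$, and the unstable groupoid $G^u(P)$ is unstable equivalence restricted to $X^s(P)$. Both are \'etale, and their topologies are generated by the graphs of holonomy maps. We use the following small graphs.

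\begin{definition}\label{def:chart}
A \emph{stable chart} is an open set $\{(\eta(z),z):z\in U\}\subset G^s(Q)$, where $\eta:U\to U'$ is a homeomorphism of open subsets of $X^u(Q)$, such that for some $N\geq0$
\begin{enumerate}[(i)]
\item $\varphi^N(\eta(z))\in X^s(\varphi^N(z),\ep)$ for all $z\in U$;
\item $\varphi^N(z')\in X^u(\varphi^N(z),\ep)$ whenever $z,z'$ both lie in $U$ or both lie in $U'$.
\end{enumerate}
\emph{Unstable charts} in $G^u(P)$ are defined by exchanging $s$ with $u$ and $\varphi$ with $\varphi^{-1}$.
\end{definition}

The inverse of a chart is a chart. Charts cover the groupoids. Indeed, for $(v,w)\in G^s(Q)$ choose $N$ with $\varphi^N(v)\in X^s(\varphi^N(w),\ep/2)$, and restrict the holonomy $z\mapsto\varphi^{-N}[\varphi^N(z),\varphi^N(v)]$ to a small neighbourhood of $w$.

\subsection{K-duality for Ruelle algebras}
The groupoid $C^*$-algebras $\mathcal S$ of $G^s(Q)$ and $\mathcal U$ of $G^u(P)$ act on $\mathscr H=\ell^2(X^s(P)\cap X^u(Q))$ by $a\delta_x=\sum_ya(y,x)\delta_y$. The unitary $u\delta_x=\delta_{\varphi(x)}$ normalises both, and we put $\alpha=\operatorname{Ad}u$. The Ruelle algebras $\mathcal R^s=\mathcal S\rtimes_\alpha\mathbb Z$ and $\mathcal R^u=\mathcal U\rtimes_\alpha\mathbb Z$ are separable, simple and purely infinite \cite{PS}. Their \emph{diagonals} are $C_0(X^u(Q))$ and $C_0(X^s(P))$. They act on $\mathscr H\otimes\ell^2(\mathbb Z)$ by
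\[
\rho_s(a)=\bigoplus_{n\in\mathbb Z}\alpha^n(a),\quad\rho_s(u)=1\otimes B,\qquad
\rho_u(b)=b\otimes1,\quad\rho_u(u)=u\otimes B^*,
\]
where $a\in\mathcal S$, $b\in\mathcal U$ and $B\delta_n=\delta_{n-1}$. The unitary $\rho_s(u)$ commutes with the range of $\rho_u$, and $\rho_u(u)$ commutes with the range of $\rho_s$.

The next theorem combines the duality of Kaminker-Putnam-Whittaker with the computation of slant products in \cite[Proposition 4.5]{Ger}.

\begin{thm}[\cite{KPW,Ger}]\label{thm:duality}
The ranges of $\rho_s$ and $\rho_u$ commute modulo compact operators, and $\Kt^i(\mathcal R^s)\cong\Kt_{i+1}(\mathcal R^u)$. Every odd class over $\mathcal R^s$ is represented by $\rho_s$ and the operator $2\rho_u(e)-1$, for some projection $e\in\mathcal R^u$. Every even class is represented by $\rho_s\oplus\rho_s$ and the operator
\[
\begin{pmatrix}0&\rho_u(v)^*\\ \rho_u(v)&0\end{pmatrix},
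\]
for some unitary $v\in\widetilde{\mathcal R^u}$. The same holds with $s$ and $u$ exchanged.
\end{thm}

\section{Finite rank commutators over simple $C^*$-algebras}\label{sec:simple}

In this section $A$ is separable, simple and non-elementary, that is, not isomorphic to the compact operators on any Hilbert space. Such an algebra is not of type I, so it has infinitely many inequivalent irreducible representations \cite{Gli}.

\subsection{Irreducible representatives}
Call a representation of $A$ on a separable Hilbert space \emph{ample} if it is non-zero, and is unital in case $A$ is unital. An ample representation is faithful and its range contains no non-zero compact operator. If $A$ is not unital, the same is true of its extension to $\widetilde A$, because $A$ is an essential ideal there. So Voiculescu's Theorem (\cite{Voi}, \cite[Theorem II.5.8]{Dav}) applies to any two ample representations $\sigma,\pi$. It gives a unitary $V$ such that $V\sigma(a)-\pi(a)V$ is compact for all $a$, and as small as we wish on a given finite set.

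Fix a non-empty set $I\subset\mathbb N$. For families of operators indexed by $I$, write $S\sim T$ if each $S_n-T_n$ is compact and, when $I$ is infinite, $\|S_n-T_n\|\to0$. Using the first $n$ terms of a dense sequence in $A$ at index $n$, we see that for any two families $\sigma,\pi$ of ample representations there is a family of unitaries $V$ with
\begin{equation}\label{eq:voi}
V\sigma(a)\sim\pi(a)V\qquad(a\in A).
\end{equation}

A Kasparov $(A,c_0(I))$-module is a family $(H_n,\rho_n,F_n)_{n\in I}$ of Fredholm modules, with $\sup_n\|F_n\|<\infty$, whose defining relations hold up to $\sim$. We call it \emph{reduced} if each $F_n$ is self-adjoint and $1-F_n^2$ is a finite rank projection that is zero for all but finitely many $n$. In the even case we denote its class by $[\rho^+,\rho^-,U]$, where $U$ is the component of $F$ from $H^+$ to $H^-$. If $U$ and $V$ are unitary up to $\sim$ and define such modules, then
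\begin{equation}\label{eq:compose}
[\rho^1,\rho^3,VU]=[\rho^1,\rho^2,U]+[\rho^2,\rho^3,V].
\end{equation}
This follows from the operator homotopy $(1\oplus V)R_t(U\oplus1)$, where $R_t$ is the rotation of $H^2\oplus H^2$ through the angle $t\in[0,\pi/2]$.

\begin{prop}\label{prop:irr}
Let $\xi\in\KKt_i(A,c_0(I))$, and let $\pi,\pi'$ be families of irreducible representations of $A$ indexed by $I$. Then $\xi$ has a reduced representative with $\rho=\pi$ if $i=1$, and with $\rho^+=\pi$, $\rho^-=\pi'$ if $i=0$.
\end{prop}

\begin{proof}
First, every class has a reduced representative whose representations are unital if $A$ is. Indeed, take an involutive representative. If $A$ is unital, compress it to the range of $\rho(1)$. The compressed operator $G$ is self-adjoint with $G^2\sim1$, so its kernels are finite-dimensional and almost all zero. Replace $G$ by $\sgn(G)$, where $\sgn(0)=0$. We have $\sgn(G)\sim G$ because $|\sgn(t)-t|\leq|t^2-1|$.

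Let $i=1$. Adding the degenerate module $(\pi,1)$ to such a representative of $\xi$, we obtain a reduced representative $(\sigma,F)$ with $\sigma$ ample. Let $V$ be as in \eqref{eq:voi}. The modules $(V^*\pi V,F)$ and $(\sigma,F)$ define extensions with the same Busby invariant, so they have the same class. Hence $(\pi,VFV^*)$ represents $\xi$.

Let $i=0$. Here a compact perturbation of the representations can change the class, and we correct for this in advance. By \eqref{eq:voi} there is a class $\zeta=[\pi,\pi',W]$ with $W$ unitary. Choose a representative $(\rho^+,\rho^-,U_0)$ of $\xi-\zeta$ as in the first paragraph, and add the degenerate module $(\sigma,\sigma,1)$, where $\sigma=(\rho^+\oplus\rho^-\oplus\pi)^{\oplus\infty}$. Since $\rho^\pm\oplus\sigma\cong\sigma$, we get a reduced module with $[\sigma,\sigma,U]=\xi-\zeta$ and $\sigma$ ample. Let $V$ be as in \eqref{eq:voi}. By \eqref{eq:compose},
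\[
[\pi,\pi',WVUV^*]=[\pi,\sigma,V^*]+(\xi-\zeta)+[\sigma,\pi,V]+\zeta=\xi,
\]
and the module on the left is reduced.
\end{proof}

\subsection{Surjectivity of the commutator map}
Let $(H_n,\rho_n,F_n)_{n\in\mathbb N}$ be Fredholm modules over $A$, each of either parity. Assume that $F_n=F_n^*$ and that $E_n=F_n^2$ is a projection of finite corank. Assume also that the representations $\rho_n$ of the odd modules and $\rho_n^\pm$ of the even modules are all irreducible and pairwise inequivalent.

Let $Y_n$ be the Banach space of compact operators $y=E_nyE_n$ that anticommute with $F_n$ and, in the even case, are odd for the grading. The finite rank elements are dense in $Y_n$. Indeed, $y\mapsto(E_nyE_n-F_nyF_n)/2$, followed in the even case by taking the odd part, is a bounded projection of the compact operators onto $Y_n$ that preserves $\mathcal F$. Define
\[
\partial_n:A\to Y_n,\qquad\partial_n(a)=E_n[F_n,\rho_n(a)]E_n.
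\]
Note that $\partial_n(a)$ has finite rank if and only if $[F_n,\rho_n(a)]$ does.

\begin{lemma}\label{lem:onto}
Let $I\subset\mathbb N$ be such that $\partial=(\partial_n)_{n\in I}$ maps $A$ into the $c_0$-direct sum $Y=\bigoplus_{n\in I}Y_n$. Then for every $y\in Y$ there is $b\in A$ with $\partial(b)=y$ and $\|b\|\leq\|y\|$.
\end{lemma}

\begin{proof}
Let $\rho=\bigoplus_{n\in I}\rho_n$. As its irreducible summands are pairwise inequivalent, $\rho(A)''$ consists of all bounded operators that preserve each of these summands. It therefore contains $T=\bigoplus_nT_n$, where $T_n=F_ny_n/2$. We have
\[
E_n[F_n,T_n]E_n=\tfrac12(E_ny_n-F_ny_nF_n)=y_n.
\]
By Kaplansky's Density Theorem there is a net $(a_j)$ in $A$ with $\|a_j\|\leq\|y\|/2$ and $\rho(a_j)\to T$ strongly. Then $\partial(a_j)$ is a bounded net of compact operators on $\bigoplus_{n\in I}H_n$ that converges to the compact operator $y$ in the weak operator topology. The dual of the compact operators is the trace class, so the net converges weakly in the Banach space sense. Convex sets have the same weak and norm closures. Hence some convex combination $b_1$ of the $a_j$ satisfies
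\[
\|b_1\|\leq\|y\|/2,\qquad\|y-\partial(b_1)\|\leq\|y\|/2.
\]
Repeating this with $y-\partial(b_1)$, and so on, gives elements $b_k$ with $\|b_k\|\leq2^{-k}\|y\|$ whose sum is the required $b$.
\end{proof}

\begin{prop}\label{prop:dense}
\begin{enumerate}[(i)]
\item The elements $a\in A$ such that every $[F_n,\rho_n(a)]$ has finite rank form a dense $*$-subalgebra.
\item Suppose that $\|[F_n,\rho_n(a)]\|\to0$ for all $a\in A$, and that $E_n=1$ for large $n$. Then the elements $a\in A$ such that $\bigoplus_n[F_n,\rho_n(a)]$ has finite rank form a dense $*$-subalgebra.
\end{enumerate}
\end{prop}

\begin{proof}
Both sets are $*$-subalgebras by the Leibniz rule. For (i), let $a_0\in A$ and $r>0$. Given $a_{n-1}$, choose $y_n\in Y_n$ of norm less than $2^{-n}r$ such that $\partial_n(a_{n-1})+y_n$ has finite rank. Lemma \ref{lem:onto}, with $I=\{1,\dots,n\}$, gives $b_n\in A$ of norm less than $2^{-n}r$ with $\partial_n(b_n)=y_n$ and $\partial_j(b_n)=0$ for $j<n$. Put $a_n=a_{n-1}+b_n$. The limit $a$ of this sequence is within $r$ of $a_0$, and $\partial_n(a)=\partial_n(a_n)$ has finite rank for every $n$.

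For (ii), Lemma \ref{lem:onto} with $I=\mathbb N$ shows that $\partial:A\to Y$ is open. So the preimage of the dense subspace of finitely supported sequences of finite rank operators is dense.
\end{proof}

\subsection{Uniform summability}
Write $c_0=c_0(\mathbb N)$ and $L=\Kt_0(c_0)=\bigoplus_{\mathbb N}\mathbb Z$, so that $\Kt^0(c_0)=\Hom(L,\mathbb Z)=\mathbb Z^{\mathbb N}$. Let $\xi\in\KKt_i(A,c_0)$ be represented by a family of Fredholm modules, and let $\mu=(\mu_n)\in\mathbb Z^{\mathbb N}$. Then $\xi\otimes_{c_0}\mu$ is represented by the direct sum, over $n$, of $|\mu_n|$ copies of the $n$-th module, or of its opposite if $\mu_n<0$. This follows by writing $\mu$ as the difference of the classes of two $*$-homomorphisms from $c_0$ to the compact operators.

\begin{lemma}\label{lem:uct}
If $A$ satisfies the UCT, then for $i=0,1$ there is $\xi_i\in\KKt_i(A,c_0)$ such that $\mu\mapsto\xi_i\otimes_{c_0}\mu$ maps $\Kt^0(c_0)$ onto $\Kt^i(A)$.
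\end{lemma}

\begin{proof}
Put $G=\Kt_i(A)$ and $G'=\Kt_{i+1}(A)$. The UCT \cite{RS} gives the exact sequence
\[
0\to\Ext(G',L)\to\KKt_i(A,c_0)\to\Hom(G,L)\to0,
\]
and each $\mu$ maps it naturally to the corresponding sequence for $\Kt^i(A)$, with $\mathbb Z$ in place of $L$.

The quotient of $G$ by the common kernel of all homomorphisms $G\to\mathbb Z$ is a countable subgroup of a power of $\mathbb Z$. It is therefore free \cite[Theorem 19.2]{Fuc}, and we identify it with a direct summand of $L$. This gives $g:G\to L$ such that every element of $\Hom(G,\mathbb Z)$ has the form $\mu\circ g$. Next, take a countable free resolution $0\to L_1\to L_0\to G'\to0$ and identify $L_1$ with a direct summand of $L$. This gives $\epsilon\in\Ext(G',L)$ such that every element of $\Ext(G',\mathbb Z)$ has the form $\mu_*\epsilon$.

Let $\xi'$ be a lift of $g$ and let $\xi''$ be the image of $\epsilon$. By exactness, every class in $\Kt^i(A)$ has the form $\xi'\otimes_{c_0}\mu'+\xi''\otimes_{c_0}\mu''$. We take $\xi_i=(\xi',\xi'')$, using $c_0\oplus c_0\cong c_0$.
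\end{proof}

\begin{thm}\label{thm:simple}
Let $A$ be a separable, simple, non-elementary $C^*$-algebra and $\Sigma\subset\Kt^0(A)\cup\Kt^1(A)$. Assume that $\Sigma$ is countable or that $A$ satisfies the UCT. Then there are dense $*$-subalgebras $\mathscr A_0\subset\mathscr A\subset A$, with $\mathscr A$ holomorphically stable, such that every class in $\Sigma$ has an involutive representative that is $\mathcal F$-summable on $\mathscr A_0$ and $\mathcal E$-summable on $\mathscr A$.
\end{thm}

\begin{proof}
Suppose that $\Sigma$ is countable, and list its elements as a sequence, allowing repetitions. Apply Proposition \ref{prop:irr}, with $I$ a single point, to each term, choosing all the irreducible representations pairwise inequivalent. The resulting modules are $\mathcal F$-summable on the dense $*$-subalgebra $\mathscr A_0$ of Proposition \ref{prop:dense}(i).

Suppose that $A$ satisfies the UCT. Apply Proposition \ref{prop:irr} to the classes $\xi_0,\xi_1$ of Lemma \ref{lem:uct}, again with pairwise inequivalent irreducible representations. Merge the two families into one sequence and let $\mathscr A_0$ be given by Proposition \ref{prop:dense}(ii). Every class is represented by a direct sum of these modules or their opposites, each with finite multiplicity. For $a\in\mathscr A_0$ only finitely many summands have $[F_n,\rho_n(a)]\neq0$ or $F_n^2\neq1$. Hence the sum is $\mathcal F$-summable on $\mathscr A_0$.

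In both cases, Lemma \ref{lem:normal} gives for each $x\in\Sigma$ an involutive representative $(H_x,\rho_x,F_x)$ that is $\mathcal F$-summable on $\mathscr A_0$. By Lemma \ref{lem:hol} we can take
\[
\mathscr A=\{a\in A:[F_x,\rho_x(a)]\in\mathcal E\text{ for all }x\in\Sigma\}.\qedhere
\]
\end{proof}

\subsection{A simple algebra without uniform summability}
We now show that Theorem \ref{thm:simple} fails for arbitrary $\Sigma$ without the UCT. This subsection is not needed for Ruelle algebras. The use of Kazhdan projections as a $\KKt$-theoretic obstruction goes back to Skandalis \cite{Ska}.

The group $\Gamma=\mathrm{SL}_3(\mathbb Z)$ has property (T) and a sequence of pairwise inequivalent irreducible unitary representations $\pi_k$ of finite dimensions $d_k$. Choose positive integers $n_k$ taking every value infinitely often, and put $Z_k=\{0,1/n_k,2/n_k,\dots,1\}$. Let
\[
B\subset\prod_kC(Z_k,M_{d_k}(\mathbb C))
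\]
be the $C^*$-algebra generated by the unitaries $u_g=(\pi_k(g))_k$, $g\in\Gamma$, and the central element $t$ given by the coordinate function on each $Z_k$. Let $\sigma_{k,z}:B\to M_{d_k}(\mathbb C)$ be evaluation at $z\in Z_k$.

Let $\omega$ be a faithful unital representation of $B$, of infinite multiplicity, on a separable Hilbert space $H$. Let $A$ be the Toeplitz-Pimsner algebra of the bimodule $H\otimes B$. It is the universal $C^*$-algebra generated by a unital copy of $B$ and elements $S_\xi$, linear in $\xi\in H$, with
\[
S_\xi^*S_{\xi'}=\langle\xi,\xi'\rangle1,\qquad bS_\xi=S_{\omega(b)\xi}.
\]
Kumjian \cite{Kum} showed that $A$ coincides with the Cuntz-Pimsner algebra of this bimodule and is simple and purely infinite. The words $S_{\xi_1}\cdots S_{\xi_r}bS_{\xi'_1}^*\cdots S_{\xi'_l}^*$, with $r,l\geq0$, span a dense subspace of $A$.

Each $\sigma_{k,z}$ induces a representation $\widehat\sigma_{k,z}$ of $A$ on $\bigoplus_{r\geq0}H^{\otimes r}\otimes\mathbb C^{d_k}$. Here $S_\xi$ acts by creation, and $b\in B$ acts by $\sigma_{k,z}(b)$ when $r=0$ and by $\omega(b)$ on the first factor when $r\geq1$.

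\begin{thm}\label{thm:counter}
For every dense $*$-subalgebra $\mathscr A$ of this unital, separable, simple, purely infinite $C^*$-algebra $A$, there is a class in $\Kt^0(A)$ with no representative that is $p$-summable on $\mathscr A$ for any $p<\infty$.
\end{thm}

\begin{proof}
Let $\Omega$ be a finite generating set of $\Gamma$ and put
\[
D=\sum_{g\in\Omega}(1-g\otimes u_g)^*(1-g\otimes u_g)\in C^*(\Gamma)\otimes B.
\]
By property (T), the spectrum of $D$ lies in $\{0\}\cup[\kappa,\infty)$ for some $\kappa>0$. Let $e$ be its spectral projection at $0$. Put $\theta_k=\overline{\pi_k}\otimes\mathrm{id}:C^*(\Gamma)\otimes A\to M_{d_k}(A)$ and $e_k=\theta_k(e)$. By Schur's Lemma, $e_k\in M_{d_k}(B)$ is a constant rank one projection over $Z_k$ and is zero over all other $Z_l$. Therefore $e_kM_{d_k}(B)e_k=C(Z_k)e_k$. Taking a partial trace of $e_k$ shows that the unit $p_k$ of the $k$-th factor lies in $B$.

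We claim that
\begin{equation}\label{eq:corner}
\lim_{k\to\infty}\dist\big(e_k\theta_k(y)e_k,\,C(Z_k)e_k\big)=0\qquad(y\in C^*(\Gamma)\otimes A).
\end{equation}
It suffices to check this for $y=g\otimes a$, where $a$ is one of the spanning words. If $a\in B$ the distance is zero. Otherwise $a$ begins with some $S_\xi$ or ends with some $S_\xi^*$. Now $e_k\leq1\otimes p_k$, and $\|p_kS_\xi\|=\|\omega(p_k)\xi\|\to0$ because the $p_k$ are mutually orthogonal. This proves \eqref{eq:corner}.

Choose invertible elements $a_g\in\mathscr A$ close to $u_g$, for $g\in\Omega$, and a self-adjoint $t'\in\mathscr A$ close to $t$. They generate a unital $C^*$-subalgebra $A'\subset A$. Define $D'$ like $D$, with $a_g$ in place of $u_g$. If the approximations are good enough, the spectral projection $e'\in C^*(\Gamma)\otimes A'$ of $D'$ for $[0,\kappa/2]$ equals $wew^*$ for a unitary $w\in C^*(\Gamma)\otimes A$ close to $1$, and
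\[
y=w^*e'(1\otimes t')e'w\quad\text{satisfies}\quad y=eye,\quad\|y-e(1\otimes t)\|<1/4.
\]

Fix $n\geq1$. By \eqref{eq:corner} there are $k=k(n)$ with $n_k=n$ and a real function $f$ on $Z_k$ with $\|\theta_k(y)-fe_k\|<1/(16n)$. Then $|f(z)-z|<5/16$, so $f(1)-f(0)>3/8$. As $f$ takes at most $n+1$ values, some $c\in(f(0),f(1))$ has distance greater than $3/(16n)$ from all of them. So $c$ is outside the spectrum, in the corner $e_kM_{d_k}(A)e_k$, of every element on the segment from $fe_k$ to $\theta_k(y)$. Let $r_n$ be the spectral projection for $(c,\infty)$ of $\theta_k(e'(1\otimes t')e')$, computed in the corner given by $\theta_k(e')$. We conclude that
\[
r_n\in M_{d_k}(A'),\qquad[r_n]=[1_{\{f>c\}}e_k]\in\Kt_0(A).
\]
Choose $z_n\in Z_k$ with $f(z_n)<c<f(z_n+1/n)$.

Choose also a matrix $b_n$ of polynomials in the $a_g$, $a_g^*$ and $t'$ with $\|b_n-r_n\|\leq1/4$. By the Leibniz rule there is an integer $L_n\geq1$ such that, for every involutive module $(\rho,F)$ and every $p\geq1$,
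\begin{equation}\label{eq:leib}
\|[F,\rho(b_n)]\|_p\leq L_nC,\qquad C=\max_{a\in\{a_g\}\cup\{t'\}}\|[F,\rho(a)]\|_p.
\end{equation}
Put $m_n=(nL_n)^n$ and
\[
\rho^+=\bigoplus_n\big(\widehat\sigma_{k(n),z_n+1/n}\big)^{\oplus m_n},\qquad
\rho^-=\bigoplus_n\big(\widehat\sigma_{k(n),z_n}\big)^{\oplus m_n}.
\]
These representations agree on all $u_g$ and $S_\xi$. On $t$ they differ by a direct sum of finite rank operators of norms $1/n$, which is compact. So they define a class $x=[\rho^+,\rho^-,1]\in\Kt^0(A)$. On the projection $1_{\{f>c\}}e_{k(n)}$ they differ by a projection of rank $m_n$, whence $|\langle[r_n],x\rangle|=m_n$.

Suppose that $x$ has a representative that is $p$-summable on $\mathscr A$. We may assume that $p\geq1$ and, by Lemma \ref{lem:normal}, that it is involutive. By Lemma \ref{lem:index}, $[F,\rho(b_n)]$ has $m_n$ singular values that are at least $1/2$. Then \eqref{eq:leib} gives $(nL_n)^n\leq(2CL_n)^p$ for all $n$, with $C$ finite and independent of $n$. This is false for large $n$.
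\end{proof}

\section{K-homological finiteness of Ruelle algebras}\label{sec:Ruelle}

We return to the notation of Section \ref{sec:Smale} and put $q=\ent(\varphi)/\log\lambda$.

\subsection{Lipschitz subalgebras of Ruelle algebras}
Call $a\in C_c(G^s(Q))$ \emph{elementary} if it is supported in a stable chart and is Lipschitz on that chart for the metric $d(v,v')+d(w,w')$. The adjoint of an elementary function is elementary. The \emph{Lipschitz algebra} $\Lambda^s\subset\mathcal R^s$ is the $*$-algebra generated by the elements $au^j$, with $a$ elementary and $j\in\mathbb Z$. We define $\Lambda^u\subset\mathcal R^u$ in the same way.

Elementary functions are uniformly dense among the continuous functions with compact support in a chart, and on such functions the $C^*$-norm is the supremum norm. By a partition of unity, $\Lambda^s$ and $\Lambda^u$ are dense, and they meet the diagonals in dense subalgebras.

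The next lemma sharpens \cite[Lemmas 7.6 and 7.7]{Ger}. The commutation of holonomies in its proof is due to Putnam \cite[Lemma 2.2]{Put}.

\begin{lemma}\label{lem:comm}
Let $a\in C_c(G^s(Q))$ and $b\in C_c(G^u(P))$ be elementary, and put $R_n=[\alpha^n(a),b]$. Then $R_n=0$ for $n$ sufficiently negative, and there is $C>0$ such that
\[
\rank R_n\leq Ce^{\ent(\varphi)n},\qquad\|R_n\|\leq C\lambda^{-n}\qquad(n\in\mathbb Z).
\]
\end{lemma}

\begin{proof}
Let the charts of $a$ and $b$ be given by $\eta:U\to U'$ and $\tau:W\to W'$, with constants $N$ and $N'$. Let $K\subset U$ and $K'\subset W$ be the compact images of the supports under the source maps. Put $\sigma=\varphi^n\eta\varphi^{-n}$. Then $\alpha^n(a)\delta_x$ is a multiple of $\delta_{\sigma x}$, and $b\delta_x$ is a multiple of $\delta_{\tau x}$. From Definition \ref{def:chart} and \eqref{eq:contract} we obtain
\begin{align}
\varphi^k(\sigma x)&\in X^s(\varphi^k(x),\ep\lambda^{N-n-k})&&(k\geq N-n),\label{eq:s}\\
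\varphi^k(\tau x)&\in X^u(\varphi^k(x),\ep\lambda^{N'+k})&&(k\leq-N').\label{eq:u}
\end{align}
Moreover, the orbits of two points of $U$, or of $U'$, are $\ep$-close at all times $k\leq N$. The orbits of two points of $W$, or of $W'$, are $\ep$-close at all times $k\geq-N'$.

As $n\to-\infty$, the sets $\varphi^n(K\cup\eta K)$ converge uniformly to $Q$, which is disjoint from the compact set $K'\cup\tau K'\subset X^s(P)$. Hence both products in $R_n$ vanish for $n$ sufficiently negative.

The ranks of $\alpha^n(a)b$ and $b\alpha^n(a)$ are at most the cardinalities of $U\cap\varphi^{-n}(W')$ and $U'\cap\varphi^{-n}(W)$, respectively. The orbits of two points in either set are $\ep$-close at all times $k\leq0$ and $k\geq n$. By expansiveness, each set is $(n,\ep)$-separated if $n\geq1$ and has at most one point if $n\leq0$. The rank estimate follows from \eqref{eq:sep}.

For the norm estimate we may take $n\geq N+N'$ large. There is $r>0$ such that $X^u(z,r)\subset U$ for all $z\in K$ and $X^s(z,r)\subset W$ for all $z\in K'$. Suppose that $\alpha^n(a)b\delta_x\neq0$, so that $x\in K'$ and $\varphi^{-n}(\tau x)\in K$. For large $n$, \eqref{eq:u} with $k=-n$ gives $\varphi^{-n}(x)\in U$, and then \eqref{eq:s} with $k=0$ gives $\sigma x\in W$. So both $y=\sigma\tau x$ and $y'=\tau\sigma x$ are defined. The same reasoning applies if $b\alpha^n(a)\delta_x\neq0$.

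We claim that $y=y'$. At times $k\leq N-n$, both orbits are $\ep$-close to the orbit of $\sigma x$. For $y$ this holds because $y,\sigma x\in\varphi^n(U')$, and for $y'$ it follows from \eqref{eq:u}. Similarly, at times $k\geq-N'$ both orbits are $\ep$-close to that of $\tau x$. At the remaining times both \eqref{eq:s} and \eqref{eq:u} apply, so both orbits are $2\ep$-close to that of $x$. The claim follows from the choice of $\ep$.

Consequently, whenever $R_n\delta_x\neq0$,
\[
R_n\delta_x=\big(a(\varphi^{-n}y,\varphi^{-n}\tau x)\,b(\tau x,x)-a(\varphi^{-n}\sigma x,\varphi^{-n}x)\,b(y,\sigma x)\big)\delta_y.
\]
Since $y=\tau\sigma x$, the corresponding coordinates of the two arguments of $a$ are within $\ep\lambda^{N'-n}$, by \eqref{eq:u} with $k=-n$. Since $y=\sigma\tau x$, those of the two arguments of $b$ are within $\ep\lambda^{N-n}$, by \eqref{eq:s} with $k=0$. So the coefficient is $O(\lambda^{-n})$, uniformly in $x$. As $x\mapsto y$ is injective, the same bound holds for $\|R_n\|$.
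\end{proof}

\begin{prop}\label{prop:lip}
The algebras $\rho_s(\Lambda^s)$ and $\rho_u(\Lambda^u)$ commute modulo $\mathcal L^{q,\infty}$.
\end{prop}

\begin{proof}
By the Leibniz rule and the commutation properties of $\rho_s(u)$ and $\rho_u(u)$, it suffices to consider $R=[\rho_s(a),\rho_u(b)]=\bigoplus_nR_n$ for elementary $a$ and $b$. By Lemma \ref{lem:comm}, the sum of the blocks with index at most $n$ has rank $O(e^{\ent(\varphi)n})$, and the remaining sum has norm $O(\lambda^{-n})$. Hence $s_j(R)=O(j^{-1/q})$.
\end{proof}

\subsection{A dimension obstruction}
For spheres, lower bounds on the degree of summability were found by Douglas-Voiculescu \cite{DV}, see also \cite{Gong,GM}. We need a version that includes the critical exponent, and give a direct proof.

\begin{lemma}\label{lem:erg}
Let $1<p<\infty$, and let $F,z$ be bounded self-adjoint operators with $[F,z]\in\mathcal L^p$. Then $\|[F,e^{itz}]\|_p\leq|t|\,\|[F,z]\|_p$, and $\|[F,e^{itz}]\|_p=o(t)$ as $t\to\infty$.
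\end{lemma}

\begin{proof}
The first bound follows from the identity
\[
\frac1{it}[F,e^{itz}]e^{-itz}=\frac1t\int_0^te^{isz}[F,z]e^{-isz}\,ds.
\]
By the Mean Ergodic Theorem in the reflexive space $\mathcal L^p$, the right-hand side converges in $\mathcal L^p$ as $t\to\infty$. The left-hand side tends to zero in operator norm, so the limit is zero.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $m\geq2$. If a class $x\in\Kt^m(C_0(\mathbb R^m))$ has a representative that is $m$-summable on a dense $*$-subalgebra, then it pairs to zero with the Bott generator.
\end{prop}

\begin{proof}
By Lemma \ref{lem:normal} we may take the representative to be involutive. We omit the representation from the notation. Let $\mathscr D$ be the dense $*$-algebra of all $f$ in the unitisation of $C_0(\mathbb R^m)$ with $[F,f]\in\mathcal L^m$. By Lemma \ref{lem:erg} and Fourier inversion, smooth functions of real elements of $\mathscr D$ lie in $\mathscr D$.

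Fix a smooth $\psi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1/4]$ and $1$ on $[3/4,\infty)$. Applying $\psi$ to real elements of $\mathscr D$ that approximate suitable functions within $1/4$, we obtain $\chi,z_1,\dots,z_m\in\mathscr D$, with values in $[0,1]$, such that
\begin{enumerate}[(i)]
\item $\chi=1$ on $[0,1]^m$ and $\chi=0$ outside $[-1,2]^m$;
\item for $y\in[-1,2]^m$, we have $z_j(y)=0$ if $y_j\leq0$ and $z_j(y)=1$ if $y_j\geq1$.
\end{enumerate}
Write $z=(z_1,\dots,z_m)$.

Represent the Bott generator by a smooth matrix function, with values in the projections for even $m$ and in the unitaries for odd $m$, that equals a constant $\beta_0$ outside a compact subset of $(0,1)^m$. Let $\beta$ be the $\mathbb Z^m$-periodic extension of its restriction to $[0,1]^m$. For $N\in\mathbb N$ put
\[
\beta_N=\beta_0+\chi\cdot(\beta(Nz)-\beta_0).
\]
On $[-1,2]^m\setminus(0,1)^m$ some $z_j$ equals $0$ or $1$, so $\beta(Nz)=\beta_0$ there. Thus $\beta_N$ equals $\beta(Nz)$ on the unit cube and $\beta_0$ elsewhere. The straight line homotopy from $z$ to the identity of the cube preserves every face. Hence $\beta_N$ represents $N^m$ times the Bott generator. If $\nu$ is the pairing of that generator with $x$, then Lemma \ref{lem:index} gives
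\[
N^m|\nu|\leq\|[F,\beta_N]\|_m^m.
\]
On the other hand, the Fourier expansion of $\beta$ gives
\[
\|[F,\beta_N]\|_m\leq C\|[F,\chi]\|_m+C\sum_{k\in\mathbb Z^m}\|\widehat\beta(k)\|\,\|[F,e^{2\pi iNk\cdot z}]\|_m.
\]
The coefficients $\widehat\beta(k)$ decay rapidly, so the right-hand side is $o(N)$ by Lemma \ref{lem:erg} and dominated convergence. Therefore $\nu=0$.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:zero}
Let $\mathcal R$ be the stable or unstable Ruelle algebra of an irreducible Smale space. There are dense $*$-subalgebras $\mathscr R_0\subset\mathscr R\subset\mathcal R$, with $\mathscr R$ holomorphically stable, such that every $\Kt$-homology class has an involutive representative that is $\mathcal F$-summable on $\mathscr R_0$ and $\mathcal E$-summable on $\mathscr R$. In particular, the $\Kt$-homology of $\mathcal R$ is uniformly $\mathcal L^p$-summable on $\mathscr R$ for all $p>0$.
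\end{thm}

\begin{proof}
The algebra $\mathcal R$ is separable, simple and purely infinite, hence non-elementary. By Theorem \ref{thm:duality}, its $\Kt$-homology is isomorphic to the $\Kt$-theory of a separable $C^*$-algebra, and so is countable. Now apply Theorem \ref{thm:simple}.
\end{proof}

\begin{thm}\label{thm:lip}
Let $(X,d,\varphi)$ be an irreducible Smale space with contraction constant $\lambda$, and let $q=\ent(\varphi)/\log\lambda$. There are holomorphically stable $*$-subalgebras $\mathscr B^s\subset\mathcal R^s$ and $\mathscr B^u\subset\mathcal R^u$, containing $\Lambda^s$ and $\Lambda^u$, on which the $\Kt$-homology of $\mathcal R^s$ and $\mathcal R^u$ is uniformly $\mathcal L^{q,\infty}$-summable. The representatives can be taken of the form given in Theorem \ref{thm:duality}.
\end{thm}

\begin{proof}
We enlarge the Lipschitz algebras as in \cite[Lemma 4.13]{Ger}, by setting
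\begin{align*}
\mathscr B^u&=\{b\in\mathcal R^u:[\rho_s(a),\rho_u(b)]\in\mathcal L^{q,\infty}\text{ for all }a\in\Lambda^s\},\\
\mathscr B^s&=\{a\in\mathcal R^s:[\rho_s(a),\rho_u(b)]\in\mathcal L^{q,\infty}\text{ for all }b\in\mathscr B^u\}.
\end{align*}
Then $\Lambda^u\subset\mathscr B^u$ by Proposition \ref{prop:lip}, and $\Lambda^s\subset\mathscr B^s$ by definition. Both algebras are holomorphically stable by Lemma \ref{lem:hol}.

By density and holomorphic stability, the projection $e$ or the unitary $v$ in Theorem \ref{thm:duality} can be approximated in norm by a projection in $\mathscr B^u$ or a unitary in $\widetilde{\mathscr B^u}$. A sufficiently close approximation gives an operator homotopic module, which is involutive and $\mathcal L^{q,\infty}$-summable on $\mathscr B^s$. The argument for $\mathcal R^u$ is the same.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $m\geq2$. Give $X=\mathbb R^{2m}/\mathbb Z^{2m}$ the flat metric, let $\varphi$ be the direct sum of $m$ copies of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $Q=\{0\}$. Then $q=m$. Moreover, there is a class in $\Kt^m(\mathcal R^s)$ with no representative that is $m$-summable on a $*$-subalgebra whose intersection with $C_0(X^u(Q))$ is dense in $C_0(X^u(Q))$.
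\end{thm}

\begin{proof}
The matrix $\varphi$ has two orthogonal eigenspaces $E^u$ and $E^s$ of dimension $m$, with eigenvalues $\lambda=(3+\sqrt5)/2$ and $\lambda^{-1}$. So the metric is self-similar with contraction constant $\lambda$, and $\ent(\varphi)=m\log\lambda$. Thus $q=m$.

As $E^u\cap\mathbb Z^{2m}=\{0\}$, we have $X^u(Q)\cong E^u\cong\mathbb R^m$. Let $M$ be the orthogonal projection of $\mathbb Z^{2m}$ to $E^u$, regarded as a discrete group. Two points of $E^u$ are stably equivalent exactly when their difference lies in $M$, and the holonomy maps are translations. Hence
\[
\mathcal R^s\cong C_0(\mathbb R^m)\rtimes(M\rtimes\mathbb Z),
\]
where the amenable group $M\rtimes\mathbb Z$ acts by the maps $y\mapsto\lambda^ny+v$.

Represent this crossed product on the $L^2$-spinors over $\mathbb R^m$, with the group acting by translations and unitary dilations. Let $F$ be the phase of the Dirac operator, that is, the Fourier multiplier given by Clifford multiplication by $\xi/|\xi|$. It commutes with the group exactly and with $C_0(\mathbb R^m)$ modulo compact operators. So it defines a class in $\Kt^m(\mathcal R^s)$. The restriction of this class to $C_0(\mathbb R^m)$ is the Dirac class, which pairs to $\pm1$ with the Bott generator. The theorem follows by restricting a representative to $C_0(\mathbb R^m)$ and applying Proposition \ref{prop:obstruction}.
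\end{proof}

\begin{remark}
Theorem \ref{thm:sharp} shows that Theorem \ref{thm:lip} is optimal as a statement about all Smale spaces. We do not determine the best exponent on the Lipschitz algebra of each individual Smale space, which can be smaller than $q$, for instance when the $\Kt$-homology vanishes.
\end{remark}

\end{document}
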